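\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\underline{Q}}
\newcommand{\QHM}{Q_{\mathrm{HM}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title[Subrank and border subrank]{On the largest gap between the subrank and the border subrank of a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subrank of a tensor is the size of the largest unit tensor obtained from it by linear substitutions. The border subrank also allows limits. We determine, up to an absolute constant, how far apart the two can be: the largest border subrank of a tensor of order $d\ge 3$ and subrank less than $r$ has order of magnitude $r^{d-1}/d$. In particular, there are $n\times n\times n$ tensors of border subrank $n$ and subrank $O(\sqrt n)$, and there are tensors of subrank one whose border subrank is exponential in $d$. We also answer two questions of Biaggi, Chang, Draisma and Rupniewski. We show that one-parameter subgroups do not compute the border subrank, and we find the exact dimension of the set of tensors of maximal border subrank.
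\end{abstract}

\maketitle

\section{Introduction}

All vector spaces in this article are complex and of finite dimension, and $d\ge 3$ is an integer.

By a \emph{tensor} of order $d$ we mean a multilinear form $T\colon V_1\times\dots\times V_d\to\CC$. We write $\cT_n$ for the space of tensors with $V_1=\dots=V_d=\CC^n$. It contains the \emph{unit tensor}
\[
  I_n(x_1,\dots,x_d)=\sum_{i=1}^n x_{1,i}\cdots x_{d,i}.
\]
A tuple $\phi=(\phi_1,\dots,\phi_d)$ of linear maps $\phi_j\colon W_j\to V_j$ defines a \emph{restriction} $T\circ\phi$ of $T$. Following Strassen \cite{Str87}, the \emph{subrank} $Q(T)$ is the largest $r$ such that $I_r$ is a restriction of $T$. The \emph{border subrank} $\bQ(T)$ is the largest $r$ such that $I_r$ is a limit of restrictions of $T$. The restrictions of $T$ in $\cT_r$ form a constructible set, so one may use either the Zariski or the Euclidean topology here. The two numbers count the independent products that one evaluation of $T$ can simulate, exactly or with arbitrary precision.

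Clearly $Q(T)\le\bQ(T)$. The \emph{de-bordering problem} for the subrank asks for the best inequality in the other direction. General tensors suggest that limits matter only by a constant factor. For a general $T\in\cT_n$ and fixed $d$, both numbers grow like $n^{1/(d-1)}$, by the theorems of Derksen, Makam and Zuiddam \cite{DMZ24} and of Biaggi, Chang, Draisma and Rupniewski \cite{BCDR25}. For $d=3$ these papers give
\[
  Q(T)\le\lfloor\sqrt{3n-2}\rfloor \quad\text{and}\quad \bQ(T)\ge\lfloor\sqrt{4n}\rfloor-3 .
\]
Chang \cite{Cha22} found large families with $Q(T)<\bQ(T)=n$. We know of no earlier proof that the ratio $\bQ/Q$ is unbounded in a fixed order. On the other side, Chen and Ye \cite{CY25} proved that $\bQ(T)$ is bounded by some function of $d$ and $Q(T)$, and that $\bQ(T)\le 2Q(T)^2+3Q(T)$ for $d=3$. This leaves open every growth rate between linear and quadratic, already in order three.

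Known estimates for secant varieties lead to an explicit bound in every order, as we show in Section~\ref{sect_upper}.

\begin{prop}\label{prop_upper}
Every tensor $T$ of order $d$ satisfies
\[
  \bQ(T)<\frac{13}{d}\,\bigl(Q(T)+1\bigr)^{d-1}.
\]
\end{prop}

Our main result is that only the constant $13$ can be improved.

\begin{thm}\label{thm_main}
For all $d\ge3$ and $n\ge1$ there exists $T\in\cT_n$ with
\[
  \bQ(T)=n \quad\text{and}\quad Q(T)\le(7dn)^{1/(d-1)}.
\]
Consequently, for $r\ge 2$, the largest border subrank $b_d(r)$ of a tensor of order $d$ and subrank less than $r$ satisfies
\[
  \frac{r^{d-1}}{7d}-1\;\le\; b_d(r)\;<\;\frac{13\,r^{d-1}}{d}.
\]
\end{thm}

For $d=3$ this shows that the quadratic de-bordering of Chen and Ye has the optimal exponent. For $r=2$ it gives tensors that approximate a unit tensor of size at least $2^{d-1}/(7d)-1$, and yet do not restrict even to $I_2$.

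The limit in Theorem~\ref{thm_main} is taken along a one-parameter subgroup. The \emph{Hilbert--Mumford subrank} $\QHM(T)$, introduced in \cite{BCDR25}, allows only such limits. It is the largest $r$ for which there are a one-parameter subgroup $\lambda$ of $\prod_j\GL(V_j)$ and surjections $\rho_j\colon V_j\to\CC^r$ with
\[
  \lim_{t\to0}T\circ\lambda(t)=I_r\circ\rho .
\]
One has $Q\le\QHM\le\bQ$, and \cite[Section~7, Question~3]{BCDR25} asks whether the second inequality can be strict. It can, and the gap has the largest exponent permitted by Proposition~\ref{prop_upper}.

\begin{thm}\label{thm_HM}
For all $d\ge3$ and $n\ge1$ there exists $T\in\cT_{2n}$ with
\[
  \bQ(T)\ge n \quad\text{and}\quad \QHM(T)\le 2\,(2d^2n)^{1/(d-1)}.
\]
\end{thm}

In contrast, one-parameter subgroups do suffice when the border subrank is maximal. This lets us answer \cite[Section~7, Question~1]{BCDR25} as well.

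\begin{thm}\label{thm_dimension}
The set $X_n=\{T\in\cT_n : \bQ(T)=n\}$ has dimension
\[
  n^d-\sum_{k=1}^n k^{d-1}+n+d\binom n2 .
\]
\end{thm}

For $d=3$ the formula gives $(2n^3+3n^2-2n)/3$, which is the lower bound of \cite{Cha22}, stated there projectively. The upper bound in \cite{BCDR25} is $\frac{26}{27}n^3+O(n^2)$, and the question was to find the coefficient of $n^3$.

The examples in Theorems~\ref{thm_main} and~\ref{thm_HM} are general members of explicit affine spaces of tensors. Most of their parameters disappear in the limit that produces the unit tensor. The work lies in showing that no exact restriction can avoid these parameters, even one adapted to the many zero coefficients. This is done in Section~\ref{sect_gaps}, where we also treat the analogous problem for homogeneous polynomials. Theorem~\ref{thm_dimension} is proved in Section~\ref{sect_maximal}.

\section{The unit tensor}\label{sect_unit}

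This section collects the elementary facts used in the proofs. We write $[n]=\{1,\dots,n\}$, and $\Delta\subset[n]^d$ is the set of constant tuples. Given vectors $u_{j,i}\in V_j$ and a tuple $p=(p_1,\dots,p_d)$, we abbreviate
\[
  T(u_p)=T(u_{1,p_1},\dots,u_{d,p_d}).
\]
The coefficients of $T\in\cT_n$ in the standard basis $e_1,\dots,e_n$ are denoted $T_p$.

\subsection{Zero blocks and slices}

For a subspace $U\subset\CC^n$, let $\first(U)\subset[n]$ be the set of positions of the first non-zero coordinates of the non-zero vectors of $U$. Define $\last(U)$ in the same way. By Gaussian elimination both sets have $\dim U$ elements.

The next lemma is Tao's computation of the slice rank of $I_r$ \cite{Tao16}.

\begin{lemma}\label{lem_slice}
If $I_r$ vanishes on a product of subspaces $U_1\times\dots\times U_d$, then $\sum_j\codim U_j\ge r$.
\end{lemma}

\begin{proof}
Otherwise the sets $\last(U_1),\first(U_2),\dots,\first(U_d)$ have a common element $i$. On vectors witnessing this, the $i$-th summand of $I_r$ is the only non-zero one.
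\end{proof}

Substituting a vector $v$ for one argument of $I_r$ gives a diagonal tensor of order $d-1\ge2$ with entries $v_1,\dots,v_r$. Therefore:
\begin{equation}\label{equ_slices}
\begin{gathered}
  I_r(\,\cdot\,,\dots,v,\dots,\cdot\,)\text{ is a product of linear forms}\\
  \text{if and only if $v$ is a multiple of some $e_i$.}
\end{gathered}
\end{equation}
In particular, the stabiliser of $I_r$ in $\GL_r^d$ permutes the coordinate axes of each factor. So its one-parameter subgroups are diagonal.

\subsection{Weights}

A \emph{weight system} on $[r]$ is a family of integers $a_{j,i}$, for $j\in[d]$ and $i\in[r]$, such that $\sum_j a_{j,i}=0$ for every $i$. The \emph{weight} of $p\in[r]^d$ is $a(p)=\sum_j a_{j,p_j}$. It is zero on $\Delta$. We call $a$ \emph{regular} if $a(p)\ne0$ for $p\notin\Delta$, and for each $j$ the numbers $a_{j,1},\dots,a_{j,r}$ are distinct.

The basic example is
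\begin{equation}\label{equ_weights}
  a^\circ_{j,i}=d^{\,i}\quad(j<d),\qquad a^\circ_{d,i}=-(d-1)\,d^{\,i}.
\end{equation}
The weight $a^\circ(p)$ is positive on
\[
  \Lambda=\{p : p_d<\max(p_1,\dots,p_{d-1})\},
\]
and negative outside $\Lambda\cup\Delta$. Thus $a^\circ$ is regular. The complement of $\Lambda$ in $[r]^d$ has $\sum_{k=1}^r k^{d-1}$ elements.

No weight system has more tuples of positive weight. For $d=3$, this fact and the set $\Lambda$ appear in \cite[Section~3]{Cha22}.

\begin{lemma}\label{lem_weights}
For any weight system $a$ on $[r]$,
\[
  \#\{p\in[r]^d : a(p)\le0\}\;\ge\;\sum_{k=1}^r k^{d-1}\;>\;\frac{r^d}{d}.
\]
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_m$ be the distinct entries of a tuple $p$. Define $\sigma(p)$ by applying the cycle $v_1\mapsto v_2\mapsto\dots\mapsto v_m\mapsto v_1$ to each entry. Then $\sigma$ is a permutation of $[r]^d$. Along the orbit of $p$, each coordinate takes each of the values $v_1,\dots,v_m$ exactly once. Hence the weights in this orbit add up to $\sum_l\sum_j a_{j,v_l}=0$, and one of them is not positive. Moreover, exactly one tuple in the orbit has last entry $v_m$, that is, lies outside $\Lambda$. So the number of orbits is $\sum_{k=1}^r k^{d-1}$.
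\end{proof}

\subsection{Triangular systems}

\begin{defin}
A \emph{triangular system} of size $r$ for $T$ is a family of vectors $u_{j,i}\in V_j$, for $j\in[d]$ and $i\in[r]$, together with a weight system $a$ on $[r]$, such that
\[
  T(u_p)=\begin{cases}1&\text{if }p\in\Delta,\\ 0&\text{if }p\notin\Delta\text{ and }a(p)\le0.\end{cases}
\]
No condition is imposed when $a(p)>0$.
\end{defin}

If we keep only the indices $i$ in a subset of $[r]$, we obtain a triangular system again.

\begin{lemma}\label{lem_triangular}
Let $T$ be a tensor.
\begin{enumerate}
\item In any triangular system for $T$, the vectors $u_{j,1},\dots,u_{j,r}$ are linearly independent for each $j$.
\item If $\QHM(T)=r$, then $T$ has a triangular system of size $r$ with a regular weight system.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensors in $\cT_r$ with coefficients $t^{a(p)}T(u_p)$ tend to $I_r$ as $t\to0$. A linear relation among $u_{j,1},\dots,u_{j,r}$ would make their $r$ slices in direction $j$ linearly dependent. This is a closed condition and it fails for $I_r$, which proves (1).

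For (2), let $S=\lim_{t\to0}T\circ\lambda(t)=I_r\circ\rho$. The tensor $S$ is fixed by $\lambda$. The kernel of $\rho_j$ consists of the vectors $v\in V_j$ with $S(\,\cdot\,,\dots,v,\dots,\cdot\,)=0$, so it is $\lambda$-stable. Choose a $\lambda$-stable complement, and let $u_{j,1},\dots,u_{j,r}$ be its basis with $\rho_j(u_{j,i})=e_i$. On these complements $\lambda$ fixes $I_r$. By \eqref{equ_slices} it acts by $u_{j,i}\mapsto t^{a_{j,i}}u_{j,i}$ for a weight system $a$. Thus $t^{a(p)}T(u_p)$ tends to $1$ on $\Delta$ and to $0$ elsewhere, and the system is triangular.

Finally, replace $a$ by $Ma+a^\circ$ for a large integer $M$. The new weight system is regular, and positive weights remain positive. So the system is still triangular.
\end{proof}

\subsection{Counting parameters}

As in \cite{DMZ24} and \cite{BCDR25}, upper bounds on subranks will come from dimension counts. We use the following standard form.

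\begin{lemma}\label{lem_count}
Let $A$ be an affine space, $Y$ a variety, and $Z\subset A\times Y$ a closed subset. Suppose that every non-empty fibre $Z_y\subset A$ has codimension greater than $\dim Y$. Then a general point of $A$ lies in none of the fibres.
\end{lemma}

\begin{proof}
We have $\dim Z\le\dim Y+\max_y\dim Z_y<\dim A$, so the projection of $Z$ is not dense in $A$.
\end{proof}

\section{Upper bound for all tensors}\label{sect_upper}

In this section we prove Proposition~\ref{prop_upper}. The point is that a sufficiently large unit tensor has restrictions which survive every small perturbation.

\subsection{Stable restrictions}

Let $g$ be the generic rank in $\cT_r$. In other words, $g$ is the least integer for which the map
\[
  \mu\colon\Hom(\CC^r,\CC^g)^d\to\cT_r,\qquad \phi\mapsto I_g\circ\phi,
\]
is dominant.

\begin{lemma}\label{lem_stable}
If $\bQ(T)\ge2g$, then every $S\in\cT_r$ is a restriction of $T$.
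\end{lemma}

\begin{proof}
By generic smoothness there is a dense Zariski open subset $\Omega\subset\cT_r$ consisting of values of $\mu$ at points where its differential is surjective. As in the proof that the maximal rank is at most $2g$ \cite{BT15}, the sets $\Omega$ and $S-\Omega$ meet. Hence $S=\mu(\phi')+\mu(\phi'')$, where the differential of $\mu$ is surjective at $\phi'$.

Together $\phi'$ and $\phi''$ form a point $\phi\in\Hom(\CC^r,\CC^{2g})^d$ with $I_{2g}\circ\phi=S$, and the map $\psi\mapsto I_{2g}\circ\psi$ has surjective differential at $\phi$. By the implicit function theorem, the equation $T'\circ\psi=S$ has a solution $\psi$ for every $T'\in\cT_{2g}$ close enough to $I_{2g}$. Since $\bQ(T)\ge2g$, some such $T'$ is a restriction of $T$.
\end{proof}

\subsection{Generic rank}

Blomenhofer and Casarotti \cite[Thm~1.1]{BC23} prove the following. Let $\mathcal L$ be an irreducible representation of a group, and let $C\subset\mathcal L$ be an invariant irreducible affine cone of dimension $m>0$. Then the generic rank with respect to $C$ is at most
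\begin{equation}\label{equ_generic_rank}
  \left\lceil\frac{\dim\mathcal L}{m}\right\rceil+m .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
We may assume $T\ne0$, so that $r=Q(T)+1\ge2$. Since $I_r$ is not a restriction of $T$, Lemma~\ref{lem_stable} gives $\bQ(T)<2g$.

The cone of tensors of rank at most one in $\cT_r$ has dimension $m=d(r-1)+1$. We have $m>dr/2$ and $m+1\le dr$. Also $d^2\le\frac92\,2^{d-2}\le\frac92\,r^{d-2}$ for $d\ge3$. By \eqref{equ_generic_rank},
\[
  g\le\frac{r^d}{m}+m+1<\frac{2r^{d-1}}{d}+dr\le\frac{13}{2}\cdot\frac{r^{d-1}}{d}. \qedhere
\]
\end{proof}

\section{Large gaps}\label{sect_gaps}

We now construct the examples, one for each version of the subrank.

\subsection{Subrank}\label{sect_subrank}

Consider the linear space
\[
  L_n=\{T\in\cT_n : T_p=0\text{ for }p\notin\Lambda\cup\Delta\}.
\]
For $d=3$ this is, up to scaling and renumbering, the family studied by Chang \cite{Cha22}. The one-parameter subgroup with weights \eqref{equ_weights} sends $T\in L_n$ to its diagonal part in the limit. Thus a general $T\in L_n$ has
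\[
  \QHM(T)=\bQ(T)=n .
\]

All tensors in $L_n$ vanish on certain products of large subspaces, so the parameter count for a general tensor of $\cT_n$ does not apply directly. The next lemma shows that subspaces which carry a unit tensor always involve a fixed proportion of the expected number of parameters.

\begin{lemma}\label{lem_many_conditions}
Let $r\ge2$ and $\phi\in\Hom(\CC^r,\CC^n)^d$. If $T\circ\phi=I_r$ for some $T\in L_n$, then the linear map $L_n\to\cT_r$, $S\mapsto S\circ\phi$, has rank greater than $r^d/7$.
\end{lemma}

\begin{proof}
The maps $\phi_j$ are injective, since the slices of $I_r$ are linearly independent. Let $U_j$ be the image of $\phi_j$. Put
\[
  P_j=\last(U_j)\quad(j<d),\qquad P_d=\first(U_d),\qquad P=P_1\times\dots\times P_d .
\]
Each $P_j$ has $r$ elements. For $i\in P_j$ choose $w_{j,i}\in U_j$ whose last non-zero coordinate (the first one, if $j=d$) is in position $i$ and equals $1$. These vectors form a basis of $U_j$.

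The numbers $a^\circ_{j,i}$ increase with $i$ for $j<d$, and decrease for $j=d$. Hence for $p\in P$ and $S\in L_n$,
\[
  S(w_p)=S_p+\sum_{q\,:\,a^\circ(q)<a^\circ(p)}\gamma_{p,q}\,S_q ,
\]
with constants $\gamma_{p,q}$ that do not depend on $S$. It follows that the linear forms $S\mapsto S(w_p)$, for $p\in P\cap\Lambda$, are linearly independent on $L_n$. They depend only on $S\circ\phi$, so the rank in question is at least $\#(P\cap\Lambda)$.

To estimate this number, fix $k\in[r]$ and let $c$ be the $k$-th largest element of $P_d$. For $j<d$ let $m_j$ be the number of elements of $P_j$ greater than $c$. Consider the subspaces
\begin{align*}
  U_1'&=\langle w_{1,i} : i<c\rangle,\\
  U_j'&=\langle w_{j,i} : i\le c\rangle\qquad(1<j<d),\\
  U_d'&=\langle w_{d,i} : i\ge c\rangle .
\end{align*}
The values of $T$ on $U_1'\times\dots\times U_d'$ involve only coefficients $T_q$ with $q_1<c$ and $q_2,\dots,q_{d-1}\le c\le q_d$. Such tuples lie outside $\Lambda\cup\Delta$, so $T$ vanishes on this product. The codimensions of $U_j'$ in $U_j$ are at most $m_1+1,m_2,\dots,m_{d-1}$ and $r-k$, respectively. On $U_1\times\dots\times U_d$ the tensor $T$ is isomorphic to $I_r$, so Lemma~\ref{lem_slice} gives
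\[
  m_1+\dots+m_{d-1}\ge k-1 .
\]
Therefore the number of tuples $p\in P\cap\Lambda$ with $p_d=c$ is
\[
  r^{d-1}-\prod_{j<d}(r-m_j)
  \;\ge\; r^{d-1}\Bigl(1-\exp\Bigl(-\frac{k-1}{r}\Bigr)\Bigr)
  \;\ge\;\frac35\,r^{d-2}(k-1).
\]
Here we used $1-x\le\exp(-x)\le1-\frac35x$ for $0\le x\le1$. Summing over $k$, and using $r-1\ge r/2$, we obtain
\[
  \#(P\cap\Lambda)\ge\frac3{10}\,r^{d-1}(r-1)\ge\frac3{20}\,r^d>\frac{r^d}7 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $r$ be the least positive integer with $r^{d-1}>7dn$, so $r\ge2$. We apply Lemma~\ref{lem_count} to
\[
  A=L_n,\qquad Y=\Hom(\CC^r,\CC^n)^d,\qquad Z=\{(T,\phi) : T\circ\phi=I_r\}.
\]
By Lemma~\ref{lem_many_conditions}, a non-empty fibre $Z_\phi$ is an affine subspace of codimension greater than $r^d/7>drn=\dim Y$. Hence a general $T\in L_n$ has $Q(T)<r$, that is, $Q(T)^{d-1}\le7dn$. We have seen that it also has $\bQ(T)=n$.

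Now let $r\ge2$ be arbitrary. The upper bound on $b_d(r)$ is Proposition~\ref{prop_upper}. For the lower bound, let $n$ be the largest integer smaller than $r^{d-1}/(7d)$. If $n=0$ there is nothing to prove. Otherwise the first part gives a tensor with border subrank $n$ and subrank less than $r$.
\end{proof}

\subsection{Hilbert--Mumford subrank}

Derksen, Makam and Zuiddam \cite{DMZ24} proved that the subrank is not additive by writing $I_n$ as a sum of two general tensors. We start from the direct sum of two such tensors and add general terms that vanish in a limit. The unit tensor can then be reached by taking this limit first and adding the two summands afterwards. We show that a single one-parameter subgroup cannot replace these two steps.

Let $V=\CC^n\oplus\CC^n$, and write its vectors as $x=(x',x'')$. Define $N\colon V\to V$ by $N(x',x'')=(x'',0)$, so that $N^2=0$. Let $\cG$ be the space of multilinear forms on $V^{d-1}\times\CC^n$. For $G\in\cG$ define $T_G\in\cT_{2n}$ by
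\begin{multline*}
  T_G(x_1,\dots,x_d)=G(x_1,\dots,x_{d-1},x_d')\\
  -G(Nx_1,\dots,Nx_{d-1},x_d'')+I_n(x_1'',\dots,x_d'').
\end{multline*}
Substitute $x_j=(y_j,ty_j)$ for $j<d$ and $x_d=(y_d,t^{1-d}y_d)$. The result is
\begin{multline*}
  G\bigl((y_1,ty_1),\dots,(y_{d-1},ty_{d-1}),y_d\bigr)\\
  -G\bigl((y_1,0),\dots,(y_{d-1},0),y_d\bigr)+I_n(y_1,\dots,y_d).
\end{multline*}
The first two terms cancel as $t\to0$. Hence $\bQ(T_G)\ge n$ for every $G$.

We say that a family of vectors $u_{j,i}\in V$, for $j\in[d]$ and $i\in[s]$, is \emph{free} if the affine map
\[
  \cG\to\CC^{[s]^d},\qquad G\mapsto\bigl(T_G(u_p)\bigr)_{p\in[s]^d},
\]
is surjective. This is an open condition, and it is preserved when we discard some of the indices $i$.

\begin{lemma}\label{lem_free}
A family is free in each of the following cases.
\begin{enumerate}
\item The vectors $u_{j,1},\dots,u_{j,s}$ are linearly independent for each $j<d$, and so are $u_{d,1}',\dots,u_{d,s}'$.
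\item The vectors $u_{j,1}'',\dots,u_{j,s}''$ are linearly independent for each $j\le d$, and $u_{d,i}'=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summand $I_n(u_p'')$ does not depend on $G$, so we may ignore it. Recall that the values of a multilinear form on a product of linearly independent sets can be prescribed arbitrarily.

In case (1), choose an endomorphism $B$ of $\CC^n$ with $Bu_{d,i}'=u_{d,i}''$ for all $i$. Define $E\colon\cG\to\cG$ by
\[
  (EG)(x_1,\dots,x_{d-1},y)=G(Nx_1,\dots,Nx_{d-1},By).
\]
The remaining part of $T_G(u_p)$ is $(G-EG)(u_{1,p_1},\dots,u_{d-1,p_{d-1}},u_{d,p_d}')$. Since $E^2=0$, the map $G\mapsto G-EG$ is bijective, and the claim follows.

In case (2), the remaining part is $-G(Nu_{1,p_1},\dots,Nu_{d-1,p_{d-1}},u_{d,p_d}'')$. For each $j<d$ the vectors $Nu_{j,i}=(u_{j,i}'',0)$ are linearly independent, and the claim follows again.
\end{proof}

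\begin{lemma}\label{lem_half}
If $\QHM(T_G)=r$, then $T_G$ has a free triangular system of size $\lceil r/2\rceil$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_triangular} there is a triangular system of size $r$ with a regular weight system $a$. Renumber it so that $a_{d,1}<\dots<a_{d,r}$. Let
\[
  W=\{w\in\langle u_{d,1},\dots,u_{d,r}\rangle : w'=0\},
\]
and let $J=\last(W)\subset[r]$, computed in the basis $u_{d,1},\dots,u_{d,r}$. The vectors $u_{d,i}'$ with $i\notin J$ are linearly independent. Indeed, a relation among them would give a vector of $W$ whose last non-zero coordinate lies outside $J$.

For each $i\in J$, replace $u_{d,i}$ by a vector of $W$ of the form $u_{d,i}+\sum_{l<i}\gamma_l u_{d,l}$. Suppose $a(p)\le0$ and $p_d=i$. For $l<i$ the tuple $(p_1,\dots,p_{d-1},l)$ has negative weight, so $T_G$ vanishes on the corresponding original vectors. Thus the value $T_G(u_p)$ does not change, and the new system is triangular.

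The subsystem indexed by $[r]\setminus J$ is free, by Lemma~\ref{lem_triangular}(1) and Lemma~\ref{lem_free}(1). In the subsystem indexed by $J$ we have $u_{d,i}'=0$. Hence $T_G(u_p)=S(u_p'')$ for $p\in J^d$, where
\[
  S(y_1,\dots,y_d)=I_n(y_1,\dots,y_d)-G\bigl((y_1,0),\dots,(y_{d-1},0),y_d\bigr).
\]
So the vectors $u_{j,i}''$ with $i\in J$ form a triangular system for $S$. By Lemma~\ref{lem_triangular}(1) they are linearly independent for each $j$, and by Lemma~\ref{lem_free}(2) this subsystem is free too. One of the two subsystems has size at least $\lceil r/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_HM}]
Let $s$ be the least positive integer with $s^{d-1}\ge2d^2n$, and let $Y\subset V^{ds}$ be the open set of free families of size $s$. Fix a subset $D\subset[s]^d$ of the form $\{p : a(p)\le0\}$, where $a$ is a weight system. For $u\in Y$, the forms $G$ for which $(u,a)$ is a triangular system for $T_G$ make up an affine subspace of $\cG$. It depends only on $u$ and $D$, and by Lemma~\ref{lem_weights} its codimension is
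\[
  \#D>\frac{s^d}{d}\ge2nds\ge\dim Y .
\]
There are finitely many subsets $D$. By Lemma~\ref{lem_count}, for a general $G$ the tensor $T_G$ has no free triangular system of size $s$. Lemma~\ref{lem_half} now gives $\QHM(T_G)\le2(s-1)$, and $(s-1)^{d-1}<2d^2n$.
\end{proof}

\subsection{Symmetric subrank}

Let $F$ be a homogeneous polynomial of degree $d$. Its \emph{symmetric subrank} $Q_s(F)$, introduced in \cite{CFTZ21}, is the largest $r$ such that a linear substitution turns $F$ into $z_1^d+\dots+z_r^d$. Allowing limits, one obtains the \emph{symmetric border subrank} $\bQ_s(F)$. We also write $Q(F)$ for the subrank of the symmetric multilinear form associated with $F$. Shitov \cite{Shi} showed that $Q(F)$ can exceed $Q_s(F)$. For the generic growth of $Q_s$ and $\bQ_s$, and for earlier results comparing them, see \cite{BDNS26}.

In this setting the argument is shorter, because the Fermat hypersurface is smooth.

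\begin{prop}
For a general form $G$ of degree $d$, the polynomial
\[
  F=x_1^{d-1}y_1+\dots+x_n^{d-1}y_n+G(x_1,\dots,x_n)
\]
satisfies $\bQ_s(F)\ge n$ and $Q(F)\ge n$, while $Q_s(F)\le(2\,d!\,n)^{1/(d-1)}$. Conversely, there is a constant $C_d$ such that $\bQ_s(F)\le C_d\,Q_s(F)^{d-1}$ for all forms $F$ of degree $d$.
\end{prop}

\begin{proof}
The substitution $x=tz$, $y=t^{1-d}z$ gives $\sum_i z_i^d+t^dG(z)$, so $\bQ_s(F)\ge n$. Restrict the first argument of the associated multilinear form to $\{x=0\}$, and the other arguments to $\{y=0\}$. This gives a non-zero multiple of $I_n$, so $Q(F)\ge n$.

Suppose $F(\alpha z,\beta z)=z_1^d+\dots+z_r^d$ for linear maps $\alpha,\beta\colon\CC^r\to\CC^n$. All first partial derivatives of $F$ vanish on $\{x=0\}$, whereas those of $\sum_i z_i^d$ vanish together only at $0$. Hence $\alpha$ is injective. The equation prescribes $G\circ\alpha$, so it imposes $\binom{r+d-1}{d}\ge r^d/d!$ independent conditions on $G$. The pairs $(\alpha,\beta)$ form a space of dimension $2nr$. By Lemma~\ref{lem_count}, for general $G$ there is no solution when $r^{d-1}>2\,d!\,n$.

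For the converse we may assume $F\ne0$, so $Q_s(F)\ge1$. Put $r=Q_s(F)+1$, and let $g$ be the generic Waring rank of forms of degree $d$ in $r$ variables. The proof of Lemma~\ref{lem_stable} applies with $z_1^d+\dots+z_g^d$ in place of $I_g$, and gives $\bQ_s(F)<2g$. By \eqref{equ_generic_rank} we have $g\le\frac1r\binom{r+d-1}{d}+r+1$, which is $O(r^{d-1})$ for fixed $d$.
\end{proof}

\section{Maximal border subrank}\label{sect_maximal}

It remains to prove Theorem~\ref{thm_dimension}. The set $X_n$ is constructible by \cite[Section~2]{BCDR25}, so its dimension is well defined.

\subsection{One-parameter subgroups}

The $\GL_n^d$-orbit of $I_n$ is not closed, and so the Hilbert--Mumford criterion does not apply to it. For $T\in X_n$ one can work with $H=\SL_n^d$ instead.

\begin{lemma}\label{lem_maximal_HM}
If $T\in X_n$, then $\QHM(T)=n$.
\end{lemma}

\begin{proof}
In each direction the slices of $I_n$ are orthonormal. Equivalently, $I_n$ is a critical point of the norm on its $H$-orbit, so this orbit is closed by the Kempf--Ness theorem \cite{KN79}. As it does not contain $0$, there is a homogeneous $H$-invariant polynomial $f$ of some degree $m>0$ with $f(I_n)=1$.

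Invertible maps are dense among all linear maps. Hence $I_n=\lim_k c_k\,T\circ h_k$ for some $c_k\in\CC^*$ and $h_k\in H$. Then $c_k^m f(T)\to1$, so a subsequence of $(c_k)$ converges to some $c\ne0$. Thus $I_n$ lies in the closure of the $H$-orbit of $cT$. The Hilbert--Mumford criterion \cite[Thm~1.4]{Kem78} says that a closed orbit in the orbit closure of a point is reached from that point along a one-parameter subgroup. So $\lim_{t\to0}T\circ\lambda(t)=c^{-1}I_n\circ h$ for some $\lambda$ and some $h\in H$.
\end{proof}

\subsection{Dimension}

For a regular weight system $a$ on $[n]$, let
\[
  L(a)=\{T\in\cT_n : T_p=0\text{ whenever }a(p)<0\}.
\]
There are finitely many such subspaces, and $L(a^\circ)=L_n$. By Lemma~\ref{lem_weights},
\begin{equation}\label{equ_dim_L}
  \dim L(a)=n+\#\{p : a(p)>0\}\le n+n^d-\sum_{k=1}^n k^{d-1},
\end{equation}
with equality for $a=a^\circ$.

The space $L(a)$ is preserved by the Borel subgroup of $\GL_n^d$ whose $j$-th factor sends each $e_i$ into $\langle e_l : a_{j,l}\le a_{j,i}\rangle$. Therefore its translates form a vector bundle $\mathcal E(a)$ over the variety of $d$-tuples of complete flags in $\CC^n$. The total space is irreducible, of dimension $\dim L(a)+d\binom n2$. The image of the natural map $\mathcal E(a)\to\cT_n$ is the union of the translates.

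\begin{proof}[Proof of Theorem~\ref{thm_dimension}]
By Lemmas~\ref{lem_maximal_HM} and~\ref{lem_triangular}, every $T\in X_n$ lies in some $L(a)$ after a change of bases. So $X_n$ is covered by the images of finitely many bundles $\mathcal E(a)$, and \eqref{equ_dim_L} gives the upper bound.

By Section~\ref{sect_subrank}, a dense open subset of $\mathcal E(a^\circ)$ maps to $X_n$. For the lower bound it is therefore enough to show that $\mathcal E(a^\circ)\to\cT_n$ is generically finite. By the theorem on dimensions of fibres, this follows from the existence of one non-empty finite fibre. We take the fibre over $I_n\in L_n$.

A point of this fibre is represented by bases $u_{j,1},\dots,u_{j,n}$ such that $I_n(u_p)=0$ for $p\notin\Lambda\cup\Delta$. The corresponding flags consist of the subspaces
\[
  \langle u_{j,1},\dots,u_{j,k}\rangle\quad(j<d)\qquad\text{and}\qquad\langle u_{d,k},\dots,u_{d,n}\rangle .
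\]
We claim that, after one permutation of the coordinates applied to all the factors, these are the flags obtained for $u_{j,i}=e_i$. This is clear for $n=1$.

The non-zero form $I_n(\,\cdot\,,\dots,\cdot\,,u_{d,n})$ vanishes on all tuples of basis vectors except $(u_{1,n},\dots,u_{d-1,n})$. Hence it is a product of linear forms, with kernels $\langle u_{j,1},\dots,u_{j,n-1}\rangle$ for $j<d$. By \eqref{equ_slices}, after permuting the coordinates, $u_{d,n}$ is a multiple of $e_n$ and each of these kernels is $\langle e_1,\dots,e_{n-1}\rangle$. Restrict the first $d-1$ arguments to this hyperplane, and take the last argument modulo $e_n$. Then $I_n$ becomes $I_{n-1}$, and the vectors $u_{j,i}$ with $i<n$ become bases satisfying the same conditions. The claim follows by induction on $n$. Thus the fibre has at most $n!$ points.
\end{proof}

\end{document}
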